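\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Stationary States and Long Time Limits for Interacting Diffusions
in a Two-Scale Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
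\maketitle

\begin{abstract}
We study the one-dimensional McKean--Vlasov equation with Curie--Weiss
interaction, at inverse temperature $\beta$, in a locally periodic confining
potential with period of order $\eps$. We prove that the selfconsistency
equations before and after homogenization differ by $O((\beta\eps^2)^k)$ for
every $k$. At fixed temperature they therefore have the same limit, also for
nonseparable potentials, which corrects a result of Gomes and Pavliotis. The
bifurcation diagrams separate when $\beta$ is of order $\eps^{-2}$. For
nondegenerate potentials we determine the diagram in this regime, and down to
zero temperature, in terms of a theta function. We find the sharp constant at
which new branches can first appear, and we bound the number of stationary
states uniformly in $\beta$ and in small $\eps$. Finally, we prove that
homogenization holds uniformly in time, at the optimal rate $\eps$, whenever the
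homogenized solution tends to a stable state. At an unstable state the long time
and homogenization limits can fail to commute, even for a separable potential.
\end{abstract}

\section{Introduction}

Diffusions coupled through their empirical mean are a basic model of collective
behavior in a noisy environment, in physics and in the social
sciences~\cite{Daw}. When the agents move in a rugged landscape, one would like
to know which features of the phase diagram survive once the small scale is
averaged out. We consider this question for the system
\begin{equation}\label{particles}
dX^i_t=-\Big((V^\eps)'(X^i_t)+\theta\Big(X^i_t-\frac1N\sum_{j=1}^NX^j_t\Big)\Big)dt
+\sqrt{2\beta^{-1}}\,dB^i_t,\qquad V^\eps(x)=V\Big(x,\frac x\eps\Big).
\end{equation}
Here $\theta>0$, and $V(x,y)=V_0(x)+V_1(x,y)$ is $L$-periodic in $y$. The
potential is called separable if it is a function of $x$ plus a function of $y$.
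We write $\av{\cdot}$ for the average in $y$, and we set
\[
\rho=e^{-\beta V_1},\qquad \M=\frac1{\av\rho\av{\rho^{-1}}},\qquad
Q_m(x)=V_0(x)+\frac\theta2(x-m)^2 .
\]
For $\eps>0$ let $\rho^\eps(x)=\rho(x,x/\eps)$ and $\M^\eps=1$. Let
$\rho^0=\av\rho$ and $\M^0=\M$. For $\eps\ge0$ define
\[
Z^\eps(m)=\int\rho^\eps e^{-\beta Q_m}dx,\qquad
\mu^\eps_m=\frac{\rho^\eps e^{-\beta Q_m}}{Z^\eps(m)},\qquad
R^\eps(m)=\int x\,\mu_m^\eps\,dx .
\]
The limit $N\to\infty$ in \eqref{particles} gives the McKean--Vlasov equation
\begin{equation}\label{mv}
\partial_tp^\eps=\beta^{-1}\partial_x\Big(\M^\eps\mu^\eps_{m^\eps(t)}\,
\partial_x\frac{p^\eps}{\mu^\eps_{m^\eps(t)}}\Big),\qquad
m^\eps(t)=\int x\,p^\eps(x,t)\,dx .
\end{equation}
Homogenizing first~\cite{DP} and then sending $N\to\infty$ gives \eqref{mv} with
$\eps=0$; see~\cite[Sec.~2]{GP}. We take these two equations as our starting
point. Their stationary solutions are the densities $\mu^\eps_m$ for which $m$
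solves the selfconsistency equation
\begin{equation}\label{sc}
R^\eps(m)=m .
\end{equation}
We call a solution of \eqref{sc} a \emph{state}. Note that
$(R^\eps)'=\beta\theta\Var_{\mu_m^\eps}(x)$. A state is \emph{stable},
\emph{unstable} or \emph{degenerate} according as $(R^\eps)'$ is smaller than,
larger than or equal to $1$ there.

This problem was introduced by Gomes and Pavliotis~\cite{GP}. Their main result,
Proposition~3.1, states that for nonseparable potentials the $\eps\to0$ limit of
\eqref{sc} differs from the homogenized equation, so that the homogenization and
mean field limits do not commute at long times. This conclusion is quoted
in~\cite{DGP,GY}. They also computed bifurcation diagrams with many branches at
finite $\eps$, and stated that the number of states becomes infinite as
$\eps\to0$. They left open the rigorous construction of these diagrams and the
analysis of the long time behavior.

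Since then, Bezemek and Spiliopoulos~\cite{BS} have obtained a weak
homogenization error of order $\eps$ for McKean--Vlasov equations on bounded time
intervals. Xie and Zhang~\cite{XZ} proved estimates that are uniform in time for
multiscale diffusions without mean field coupling. Gao and Yip~\cite{GY} proved
homogenization, and relaxation to equilibrium uniformly in $\eps$, for
interactions so weak that the stationary state is unique. Alecio~\cite{Al}
counted the states of a fixed multiwell potential at low temperature under a
convexity condition, which in our setting requires $\theta$ to be at least of
order $\eps^{-2}$. The non-commutativity proved in~\cite{DGP} concerns a
different model, in which the interaction itself oscillates.

We address the two questions of~\cite{GP} for an arbitrary fixed $\theta$, and in
the presence of phase transitions.
\begin{enumerate}
\item \emph{How do the diagrams for $\eps>0$ and $\eps=0$ differ?} The relevant
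parameter is $\beta\eps^2$. The maps $R^\eps$ and $R^0$ agree to all orders in it
(Theorem~\ref{t:compare}), so \cite[Prop.~3.1]{GP} is incorrect. When
$\beta\eps^2$ is of order one or larger, each nondegenerate critical point of
$\min_yV(x,y)$ that carries a state gives rise to a cluster of states described
by a universal equation (Theorem~\ref{t:diagram}). If the curvature at that point
is $\lambda$, the cluster has at most $2\lfloor\theta/|\lambda|\rfloor+3$
members. The threshold for its appearance is explicit
(Corollary~\ref{c:threshold}).
\item \emph{Do the limits commute at long times?} They do whenever the
homogenized solution tends to a stable state, and the error is then of exact
order $\eps$, uniformly in time. They need not commute at an unstable state, even
for separable potentials (Theorem~\ref{t:dyn}).
\end{enumerate}
Local convergence to stable states at a single scale is studied in~\cite{Co,MR}.
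A similar contrast between stable and unstable equilibria appears in~\cite{SKC}
for the approximation of reflecting boundaries by soft confinement.

Section~\ref{s:compare} compares the two selfconsistency equations,
Section~\ref{s:diagram} constructs the low temperature diagram, and
Section~\ref{s:dyn} treats the dynamics. We conclude in Section~\ref{s:concl}.

\section{Comparison of the Selfconsistency Equations: $\beta\eps^2$ Small}
\label{s:compare}

\subsection{Setting and a priori bounds}

Throughout the paper we assume the following.
\begin{itemize}
\item[(A)] $V_0$ and $V_1$ are smooth, $V_0''\ge\kappa>0$, every derivative of
$V_0$ has at most polynomial growth, and $\partial_xV_1=0$ for large $|x|$.
\end{itemize}
We do not require $\av{V_1}=0$, so a nonconvex part of the large-scale potential
can be put into $V_1$. Equation \eqref{mv} does not depend on this splitting.
Thus (A) covers the four potentials of~\cite[Table~1]{GP}, once the cut-off of
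the nonseparable fluctuations is smoothed.

Let $\cH$ denote relative entropy. Each $\mu=\mu_m^\eps$, $\eps\ge0$, is
proportional to $e^{-\beta(Q_m+B)}$ with $\osc B\le\osc V_1$. The Bakry--\'Emery
criterion, the Holley--Stroock lemma and the resulting transport
inequality~\cite{BGL} give, with
$C_\beta=e^{\beta\osc V_1}/(\beta(\theta+\kappa))$,
\begin{equation}\label{lsi}
\Var_\mu(x)\le C_\beta,\qquad
\cH(p|\mu)\le\frac{C_\beta}2\int\Big|\partial_x\log\frac p\mu\Big|^2p,\qquad
\Big|\int x(p-\mu)\Big|^2\le2C_\beta\cH(p|\mu).
\end{equation}
By the first inequality there is $\beta_0>0$ such that, for $\beta\le\beta_0$ and
all $\eps\geq0$, the map $R^\eps$ is a contraction and the state is unique.

Let $x_m$ minimize $Q_m$, and choose $A$ with $\kappa A^2/2\ge\osc V_1+1$. Then
$\mu(x)\le e^{-\beta}\mu(x-A)$ for $x\ge x_m+A$, and similarly on the left. Hence
\begin{equation}\label{tail}
\mu(|x-x_m|\ge jA)\le e^{-\beta j},\qquad j=1,2,\dots
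\end{equation}
The same bound holds with $B=V_1(\cdot,y)$ for any fixed $y$. Since
$0<dx_m/dm\le\theta/(\theta+\kappa)$, there is $M$ such that all states lie in
$[-M,M]$, for all $\beta\ge\beta_0$ and $\eps\ge0$. The states are the real zeros
of the entire function $(Z^\eps)'=\beta\theta(R^\eps-m)Z^\eps$, so there are
finitely many of them.

\subsection{An estimate that is uniform in the temperature}

Put $\ell=L\eps$. If $f(x,y)$ is periodic in $y$ and a Schwartz function of $x$,
then $\int f(x,x/\eps)\,dx=\av{\ell\sum_{j\in\Z}f(\eps y+j\ell,y)}$. Poisson
summation at fixed $y$ gives, for $k\ge1$,
\begin{equation}\label{poisson}
\Big|\int f\Big(x,\frac x\eps\Big)dx-\Big\langle\int f\,dx\Big\rangle\Big|
\le\ell^{2k}\Big\langle\int|\partial_x^{2k}f|\,dx\Big\rangle .
\end{equation}

\begin{theorem}\label{t:compare}
For every $k\ge1$ there are $c,C>0$ such that, if $\beta\ge\beta_0$, $|m|\le M$
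and $\beta\eps^2\le c$, then
\[
|R^\eps(m)-R^0(m)|+\frac{|(R^\eps)'(m)-(R^0)'(m)|}{1+(R^0)'(m)}
\le C(\beta\eps^2)^k .
\]
\end{theorem}

\begin{proof}
Fix $y$ and $i\in\{0,1,2\}$. Let $E(x)=Q_m(x)+V_1(x,y)$, $\bar x=R^0(m)$ and
$v=(\beta^{-1}+(x-\bar x)^2)^{1/2}$. Denote by $\|\cdot\|_q$ the norms for the
probability measure proportional to $v^ie^{-\beta E}$. We have
$v^i\ge c/\beta$ and $\beta e^{-\beta}\le1$, so \eqref{tail} gives
$\|E^{(j)}\|_q\le C_{j,q}$ for $j\ge1$.

For the first derivative we can do better. Since $|(v^i)'|\le2\sqrt\beta\,v^i$,
integration by parts and H\"older's inequality give, for integers $q\ge1$,
\[
\beta\|E'\|_{2q}^{2q}\le(2q-1)\|E'\|_{2q}^{2q-2}\|E''\|_q
+2\sqrt\beta\,\|E'\|_{2q}^{2q-1}.
\]
Thus $\|E'\|_{2q}\le C\beta^{-1/2}$, and so
$\|\beta E^{(j)}\|_q\le C\beta^{j/2}$ for all $j\ge1$. Also
$|\partial_x^j(x-\bar x)^i|\le2\beta^{j/2}v^i$. The Leibniz and chain rules, with
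H\"older's inequality, now yield
\[
\int\big|\partial_x^{2k}\big((x-\bar x)^ie^{-\beta E}\big)\big|\,dx
\le C\beta^k\int v^ie^{-\beta E}dx .
\]
Insert this in \eqref{poisson} and divide by $Z^0=\av{\int e^{-\beta E}dx}$. With
$\sigma^2=\Var_{\mu_m^0}(x)\le C$ we obtain
\[
\Big|\frac{Z^\eps}{Z^0}\int(x-\bar x)^i\mu_m^\eps-\int(x-\bar x)^i\mu^0_m\Big|
\le C(\beta\eps^2)^k(\beta^{-1}+\sigma^2)^{i/2}.
\]
The case $i=0$ controls $Z^\eps/Z^0$. The cases $i=1,2$ then control the mean and
the variance, and $(R^0)'=\beta\theta\sigma^2$.
\end{proof}

\begin{corollary}\label{c:fixed}
For $(\beta,m)$ in compact subsets of $(0,\infty)\times\R$, the difference
$R^\eps-R^0$ and each of its derivatives is $O(\eps^k)$ for every $k$. Limits of
states are homogenized states. A nondegenerate homogenized state $m_*$ has a
fixed neighborhood which, for small $\eps$, contains exactly one state
$m_*^\eps$. This state has the same stability, and $m_*^\eps=m_*+O(\eps^k)$. The
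number of states stays bounded as $\eps\to0$, locally uniformly in $\beta$.
\end{corollary}

\begin{proof}
Apply \eqref{poisson} to the derivatives of $e^{-\beta E}$ in $\beta$ and $m$,
and use the implicit function theorem. The estimate also holds for complex $m$,
so the last claim follows from Hurwitz's theorem applied to $(Z^\eps)'$.
\end{proof}

The proof of \cite[Prop.~3.1]{GP} identifies the limit of \eqref{sc} correctly,
as a ratio of integrals over $x$ and $y$. The error is in its last step, where
this limit is declared to differ from the homogenized equation. The partial free
energy $\psi$ of~\cite{GP} is defined by
$e^{-\beta\psi(x)}=\int_0^Le^{-\beta V_1(x,y)}dy$, so integrating first in $y$
shows that the two equations are identical. The same is true of the equations for
the critical temperature. This observation needs no smoothness and applies also
to the sharp cut-off used there.

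\section{The Bifurcation Diagram at Finite $\eps$ and Low Temperature}
\label{s:diagram}

At low temperature the particles sit at the bottom of the small wells. We
therefore introduce
\[
U(x)=\min_yV(x,y),\qquad G_m(x)=U(x)+\frac\theta2(x-m)^2,\qquad
\Gamma(m)=\operatorname{argmin}G_m ,
\]
and the set $\cS=\{m:\min\Gamma(m)\le m\le\max\Gamma(m)\}$. A point $m_*\in\cS$
is \emph{split} if $m_*\notin\Gamma(m_*)$. It is \emph{regular} if the following
hold:
\begin{itemize}
\item $\Gamma(m_*)=\{m_*\}$;
\item $V(m_*,\cdot)$ has a unique minimizer $y_*$ modulo $L$, and
$V_{yy}(m_*,y_*)>0$, so that $U$ is smooth near $m_*$;
\item $\lambda=U''(m_*)$ satisfies $\lambda>-\theta$ and $\lambda\ne0$.
\end{itemize}
In this section we add the following nondegeneracy assumption.
\begin{itemize}
\item[(B)] The set $\cS$ is finite, and each of its points is regular or split.
\end{itemize}
A global minimizer of $U$ lies in $\cS$ and is not split, so there is at least
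one regular point. To a regular point we attach the parameters
\begin{equation}\label{params}
r=\frac\lambda\theta,\qquad \tau_\eps=(\theta+\lambda)L^2\beta\eps^2,\qquad
s_\eps=\frac1L\Big(\frac{m_*}\eps-y_*\Big)\bmod1 .
\end{equation}
The phase $s_\eps$ is the position of $m_*$ relative to the lattice of wells.

\subsection{The universal selfconsistency equation}

The limiting equation will be
\begin{equation}\label{univ}
g_\tau(w)=r(w-s),\qquad
g_\tau(w)=\frac1\tau\,\partial_w\log\sum_{j\in\Z}e^{-\tau(j-w)^2/2}.
\end{equation}
Here $w+g_\tau(w)$ is the mean of a discrete Gaussian distribution; see~\cite{AA}
for the relation of these distributions to theta functions. The function $g_\tau$
is odd and $1$-periodic, so it vanishes on $\frac12\Z$. Jacobi's triple
product~\cite[Ch.~21]{WW}, followed by Poisson summation, gives the classical
formulas
\begin{equation}\label{sech}
1+g_\tau'(w)=\sum_{n\in\Z}\frac\tau4\sech^2\frac{\tau(w-n-\frac12)}2
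=1+2\sum_{j\ge1}(-1)^ja_j(\tau)\cos2\pi jw,\qquad
a_j(\tau)=\frac{2\pi^2j/\tau}{\sinh(2\pi^2j/\tau)}.
\end{equation}
Let $n(r,s)$ be the number of $h\in\Z+\frac12$ with $|h-s|<1/(2|r|)$. Put
$s_c=\frac12$ if $r>0$, and $s_c=0$ if $r<0$.

\begin{prop}\label{p:univ}
Let $r>-1$, $r\neq0$, $s\in\R$ and $0<\tau<\infty$.
\begin{itemize}
\item[(i)] Equation \eqref{univ} has at most $2\lfloor1/|r|\rfloor+3$ roots
counted with multiplicity, and each multiplicity is at most three.
\item[(ii)] The number of roots is nondecreasing in $\tau$. It equals $1$ for
small $\tau$ and $2n(r,s)+\sgn r$ for large $\tau$. Multiple roots occur for only
finitely many $\tau$. They are folds, except for a possible pitchfork at $w=s$
when $s\in\frac12\Z$.
\item[(iii)] The equation
\begin{equation}\label{tauc}
2\sum_{j\ge1}(\sgn r)^ja_j(\tau)=r
\end{equation}
has a unique solution $\tau_c(r)$. For $\tau<\tau_c$ and every $s$, there is one
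root and it is simple. For $\tau>\tau_c$ and $s=s_c$, the function
$g_\tau(w)-r(w-s)$ changes sign at least three times.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{sech}, $g_\tau''$ is an odd elliptic function with periods $1$ and
$2\pi i/\tau$. It has one triple pole per cell, at $\frac12+\pi i/\tau$. Its
three zeros are therefore the other half periods $0$, $\frac12$, $\pi i/\tau$,
and they are simple. Since $g_\tau'(\frac12)>g_\tau'(0)$, it follows that
$g_\tau''>0$ and $g_\tau<0$ on $(0,\frac12)$.

Euler's product for $\sinh$ gives
$a_j=\prod_{n\ge1}(1+(2\pi j)^2/(n\tau)^2)^{-1}$. Differentiating the Fourier
series of $g_\tau$ in $\tau$, we find
\[
\tau\partial_\tau g_\tau=-2\sum_{n\ge1}(n^2\tau^2-\partial_w^2)^{-1}g_\tau'' .
\]
On odd periodic functions these resolvents are the Dirichlet resolvents of
$(0,\frac12)$. The maximum principle and Hopf's lemma give
$\partial_\tau g_\tau<0$ on $(0,\frac12)$ and
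$\partial_\tau g_\tau'(0)<0<\partial_\tau g_\tau'(\frac12)$. As $\tau$ goes from
$0$ to $\infty$, therefore, $g'_\tau(0)$ decreases from $0$ to $-1$, and
$g_\tau'(\frac12)$ increases from $0$ to $\infty$. For $w\notin\frac12\Z$, the
value $|g_\tau(w)|$ increases from $0$ to $\operatorname{dist}(w,\Z)$.

In particular $|g_\tau|<\frac12$, so the roots lie in an interval of length
$1/|r|$. The function $g_\tau'-r$ has at most two zeros per period, counted with
multiplicity. Rolle's theorem gives (i).

For (ii), note that a point of $\frac12\Z$ is a root only if it equals $s$. Let
$I$ be an open interval between consecutive points of $\frac12\Z$, and let $h$ be
its endpoint in $\Z+\frac12$. If $s\in I$, then $g_\tau-r(w-s)$ has opposite
signs at the ends of $I$ and its second derivative does not vanish in $I$. So $I$
contains exactly one root, which is simple.

If $s\notin I$, roots in $I$ require that $g_\tau$ and $r(w-s)$ have the same
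sign there. They are then the zeros of $|g_\tau|-|r||w-s|$, which is strictly
concave in $w$ and strictly increasing in $\tau$. If $s\notin\bar I$, this
function is negative at both ends. There is then no root below a threshold value
of $\tau$, a double root at the threshold, and two simple roots above it. If
$s\in\partial I$, there is one simple root in $I$ when $|g_\tau'(s)|>|r|$, and
none otherwise. By oddness about $s$, this is a pitchfork. In both cases the
threshold is finite exactly when $|r||h-s|<\frac12$.

For $r>0$, each $h$ counted by $n(r,s)$ thus produces two new roots. For $r<0$
the same holds, except that the $h$ nearest to $s$ produces none; if $s\in\Z$,
the two nearest produce two roots between them. This proves (ii).

Finally, the left side of \eqref{tauc} is $g_\tau'(s_c)$, and the range of
$g_\tau'$ is $[g_\tau'(0),g_\tau'(\frac12)]$. For $\tau<\tau_c$ this range does
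not contain $r$. For $s=s_c$ the pitchfork occurs at $\tau_c$. This proves (iii).
\end{proof}

\subsection{Convergence to the universal diagram}

\begin{theorem}\label{t:diagram}
Assume (A) and (B). Fix a sufficiently small $d>0$, and let ``near'' mean within
distance $d$. There are $\beta_1,\eps_1>0$ such that the following hold for
$\beta\ge\beta_1$ and $0\le\eps\le\eps_1$.
\begin{itemize}
\item[(i)] Every state is near a point of $\cS$. Near each split point there is
exactly one state, and it is unstable.
\item[(ii)] Near each regular point there are at least one and at most
$2\lfloor\theta/|\lambda|\rfloor+3$ states. For $\eps=0$ there is exactly one,
which is stable if $\lambda>0$ and unstable if $\lambda<0$.
\end{itemize}
Moreover, let $m_*$ be regular, and let $\beta\to\infty$, $\eps\to0$ along a
sequence with $\tau_\eps\to\tau\in[0,\infty]$ and $s_\eps\to s$. Then the states
near $m_*$ are eventually as follows.
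\begin{itemize}
\item[(a)] If $\tau=0$, there is exactly one.
\item[(b)] If $0<\tau<\infty$ and the roots of \eqref{univ} are simple, there is
exactly one for each root $w$. It lies at $m=m_*+L\eps(1+r)(w-s)+o(\eps)$. It is
stable if $g_\tau'(w)<r$, and unstable otherwise.
\item[(c)] If $\tau=\infty$ and $s\pm\frac1{2r}\notin\Z+\frac12$, there are
exactly $2n(r,s)+\sgn r$. The stable and the unstable ones are, respectively,
\begin{align*}
m&=m_*+L\eps(k-s)+o(\eps), && k\in\Z,\quad|k-s|<\tfrac{1+r}{2|r|},\\
m&=m_*+L\eps(1+r)(h-s)+o(\eps), && h\in\Z+\tfrac12,\quad|h-s|<\tfrac1{2|r|}.
\end{align*}
\end{itemize}
\end{theorem}

No relation between the rates of $\beta\to\infty$ and $\eps\to0$ is required
beyond the convergence of $\tau_\eps$. In particular, (c) covers arbitrarily low
temperatures.

\begin{proof}
It suffices to prove (i) and (ii) eventually along every sequence
$\beta\to\infty$, $\eps\to0$. Passing to a subsequence, we may assume that
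$\tau_\eps$ and $s_\eps$ converge.

\emph{Step 1: localization.} Let $m\to\bar m$. Take $\bar x\in\Gamma(\bar m)$ and
a minimizer $\bar y$ of $V(\bar x,\cdot)$. For fixed small $\delta$, consider the
points $x$ with $|x-\bar x|<\delta$ and
$\operatorname{dist}(x/\eps,\bar y+L\Z)<\delta$. They form a set of measure at
least $c\delta^2$. Hence
$Z^\eps(m)\ge c\delta^2\exp(-\beta(\min G_{\bar m}+C\delta))$. Since
$V^\eps\ge U$, for every neighborhood $O$ of $\Gamma(\bar m)$ and every $i$ we
have, eventually,
\begin{equation}\label{local}
\int_{\R\setminus O}(1+|x|)^i\mu_m^\eps\le e^{-c\beta}.
\end{equation}
The same argument, with a square in the $(x,y)$ plane, applies to $\eps=0$. It
follows that all limit points of states lie in $\cS$.

Let $m_*$ be split. By \eqref{local}, at states near $m_*$ the variance is
bounded below, so $(R^\eps)'\ge c\beta>1$. There is thus at most one such state.
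For $m<m'$ we have $\max\Gamma(m)\le\min\Gamma(m')$, by comparing $G_m$ and
$G_{m'}$. Hence $\Gamma(m_*+d)$ lies to the right of $m_*+d$, and $\Gamma(m_*-d)$
lies to the left of $m_*-d$. So $R^\eps(m)-m$ changes sign, and (i) follows.

From now on $m_*$ is regular. On a small interval $O$ around $m_*$, the function
$V(x,\cdot)$ has a unique nondegenerate minimizer $y(x)$, which is smooth in $x$,
and $G_m$ is uniformly convex. For $m$ near $m_*$ we have $\Gamma(m)=\{x(m)\}$,
where $x(m_*)=m_*$ and $x'(m_*)=1/(1+r)\ne1$. By \eqref{local}, $R^\eps(m)-m$ has
opposite signs at $m_*\pm d$, so there is at least one state near $m_*$.

\emph{Step 2: decomposition into wells.} Let $m\to m_*$. On $O$ put
$\xi(x)=(x/\eps-y(x))/L$, shifted by an integer so that $\xi(m_*)=s_\eps\to s$.
Then $\ell\xi'=1+O(\eps)$. Let $x_j=\xi^{-1}(j)$, and call
$\{|\xi-j|\le\frac12\}$ the $j$th cell. By \eqref{local} we need only consider
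the cells contained in $O$. On the $j$th cell the energy
$V^\eps+\frac\theta2(x-m)^2$ equals
\[
E=G_m(x)+\big[V(x,y(x)+L(\xi-j))-U(x)\big].
\]
As a function of $\xi$, this is within $O(\eps)$ in $C^3$ of the same expression
with $x$ frozen at $x_j$. The frozen function has a unique nondegenerate minimum
at $\xi=j$. The bracket vanishes to second order at $\xi=j$, so there
$E=G_m(x_j)$ and $dE/d\xi=O(\eps|G_m'(x_j)|)$. Consequently $E$ has a unique
minimizer $\xi_j=j+O(\eps)$ in the cell, and
\[
E-\min E\asymp(\xi-\xi_j)^2,\qquad
\min E=G_m(x_j)+O\big(\eps^2G_m'(x_j)^2\big).
\]
Let $\Delta_j=G_m(x_j)-G_m(x(m))$. Then $\Delta_j\asymp(x_j-x(m))^2$ and
$G_m'(x_j)^2\le C\Delta_j$. By Laplace's method, uniformly in $j$, the mass of
the $j$th cell is
\begin{equation}\label{mass}
q_j\propto\big(V_{yy}(x_j,y(x_j))^{-1/2}+o(1)\big)
\exp\big(-\beta(1+O(\eps^2))\Delta_j\big).
\end{equation}
Conditioned on this cell, $x$ has mean $x_j+o(\eps)$, and its $i$th absolute
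central moment is $O(\eps^i\beta^{-i/2})$.

\emph{Step 3: $\tau=0$.} The points $\sqrt\beta(x_j-x(m))$ form an asymptotically
uniform grid whose mesh tends to zero. By \eqref{mass} and dominated convergence
of Riemann sums, $\sqrt\beta(x-x(m))$ converges, with all moments, to a centered
Gaussian of variance $1/(\theta+\lambda)$. Hence $(R^\eps)'(m)\to1/(1+r)$. So
$(R^\eps)'-1$ has the sign of $-\lambda$ at every state near $m_*$, and there is
only one. This proves (a).

For each $\beta$, Corollary~\ref{c:fixed} lets us choose $\eps$ so small that
$\beta\eps^2$ and $(R^\eps)'-(R^0)'$ are as small as we wish. Thus
$(R^0)'(m)\to1/(1+r)$ as well, which proves (ii) for $\eps=0$.

\emph{Step 4: rescaling when $\tau>0$.} Let $j_0$ be the index of the cell
containing $x(m)$. Comparing with this cell in \eqref{mass} gives
\begin{equation}\label{cells}
q_j\le C\exp\big(C\tau_\eps-c\tau_\eps(j-j_0)^2\big).
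\end{equation}
Now $\beta\ge c\eps^{-2}$, so the remainder in \eqref{local} is smaller than any
power of $\eps$ and of $1/\tau_\eps$. Thus $|R^\eps(m)-x(m)|\le C\eps$. Since
$x'(m_*)\neq1$, every state near $m_*$ satisfies $|m-m_*|\le C\eps$. We may
therefore write
\[
m=m_*+\ell(1+r)(w-s_\eps),\qquad X=s_\eps+\frac{x-m_*}\ell,
\]
with $w$ in a bounded set. The states are the zeros of
\[
F_\eps(w)=\frac{R^\eps(m)-m}\ell=\E X-w-r(w-s_\eps),
\]
and they are stable when $F_\eps'<0$. The law of $X$ depends on $w$ exactly
through the factor $e^{\tau_\eps wX}$. Hence
$F_\eps'=\tau_\eps\Var X-(1+r)$, and for $i\ge2$ the derivative $F_\eps^{(i)}$ is
$\tau_\eps^i$ times the cumulant of $X$ of order $i+1$. For fixed $j$ we have
$x_j=m_*+\ell(j-s_\eps)+O(\eps^2)$, and also
$x(m)=m_*+\ell(w-s_\eps)+O(\eps^2)$. Therefore
\begin{equation}\label{delta}
\beta\Delta_j=\tfrac12\tau_\eps\big((j-w)^2+O(\eps)\big).
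\end{equation}

\emph{Step 5: $0<\tau<\infty$.} By \eqref{mass}--\eqref{delta}, $X$ converges,
with all moments and locally uniformly in $w$, to the distribution on $\Z$ with
weights $e^{-\tau(j-w)^2/2}$. Thus $F_\eps\to g_\tau(w)-r(w-s)$ in
$C^3_{\rm loc}$, and (b) follows. By Rolle's theorem, at most $i$ zeros of
$F_\eps$ can converge to a root of multiplicity $i\le3$. So
Proposition~\ref{p:univ}(i) gives the bound in (ii).

\emph{Step 6: $\tau=\infty$.} Fix $k\in\Z$, let $w\in[k,k+1]$ and put
$h=k+\frac12$. By \eqref{mass}--\eqref{delta}, the cells other than $k$ and $k+1$
contribute $O(e^{-c\tau_\eps})$ to each moment of $X$. The ratio
$q=q_{k+1}/(q_k+q_{k+1})$ is strictly increasing in $w$, and
\begin{equation}\label{odds}
\log\frac q{1-q}=\tau_\eps(w-h+o(1)).
\end{equation}
The conditional means of $X$ in the two cells are $k+o(1)$ and $k+1+o(1)$. The
conditional central moments of orders two and three are
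$O(1/\beta)=o(1/\tau_\eps)$. For a mixture of two such laws, uniformly in $w$,
\begin{align*}
\E X&=k+q+o(1),\\
F_\eps'&=\tau_\eps q(1-q)(1+o(1))-(1+r)+o(1),\\
F_\eps''/\tau_\eps&=\tau_\eps q(1-q)(1-2q)(1+o(1))+o(1).
\end{align*}
At a critical point of $F_\eps$ we have $\tau_\eps q(1-q)\to1+r>0$. Hence $q$
tends to $0$ or $1$, and $w\to h$ by \eqref{odds}. The point is a strict local
minimum if $q<\frac12$, and a strict local maximum if $q>\frac12$. Moreover
$F_\eps'$ is negative at $w=k$ and $w=k+1$, and positive where $q=\frac12$. So
$F_\eps$ has exactly two critical points in $[k,k+1]$, a minimum followed by a
maximum. The critical values tend to $-\frac12-r(h-s)$ and $\frac12-r(h-s)$.

Since $|\E X-w|\le\frac12+o(1)$, all zeros satisfy $|w-s|\le1/(2|r|)+o(1)$. This
interval contains at most $2(\lfloor1/|r|\rfloor+1)$ critical points, which gives
the bound in (ii).

Under the hypothesis of (c), none of the limiting critical values vanishes. The
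increasing piece of $F_\eps$ near $h$ contains a zero exactly when
$|r(h-s)|<\frac12$. On the decreasing piece around $k$ we have
$F_\eps=k-w-r(w-s)+o(1)$, with limiting end values $\pm\frac{1+r}2-r(k-s)$. This
piece contains a zero exactly when $|r(k-s)|<\frac{1+r}2$, and that zero
satisfies $(1+r)(w-s)\to k-s$. There are $n(r,s)+\sgn r$ such integers $k$. This
proves (c).
\end{proof}

\subsection{The critical temperature and the number of branches}

Define
\[
b_c=\min_{m_*\ \mathrm{regular}}\frac{\tau_c(\lambda/\theta)}{(\theta+\lambda)L^2}.
\]

\begin{corollary}\label{c:threshold}
Assume (A) and (B).
\begin{itemize}
\item[(i)] The number of states is bounded uniformly over all $\beta>0$ and all
sufficiently small $\eps$.
\item[(ii)] If $b<b_c$ and $\eps$ is small, then for all
$\beta\in[\beta_1,b\eps^{-2}]$ there are exactly $\#\cS$ states, as for the
homogenized equation.
\item[(iii)] Suppose that the minimum defining $b_c$ is attained at a point where
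$s_\eps\to s_c$ along some sequence $\eps\to0$. This is automatic if that point is
not the origin. If $b>b_c$, then along this sequence there are eventually at
least $\#\cS+2$ states at $\beta=b\eps^{-2}$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), use uniqueness for $\beta\le\beta_0$, Corollary~\ref{c:fixed} on
$[\beta_0,\beta_1]$, and Theorem~\ref{t:diagram} for $\beta\ge\beta_1$. For (ii),
consider any sequence with $\eps\to0$ and $\beta$ in the stated range. If $\beta$
stays bounded, Corollary~\ref{c:fixed} applies, since the homogenized states are
nondegenerate. If $\beta\to\infty$, use Theorem~\ref{t:diagram}(a),(b) and
Proposition~\ref{p:univ}(iii). For (iii), the three sign changes in
Proposition~\ref{p:univ}(iii) persist under the convergence of Step~5.
\end{proof}

Consider $V=x^2/2+\delta\cos y$ with $\delta>0$, which is Case~1 of~\cite{GP}.
Here $\cS=\{0\}$, $\lambda=1$ and $s_\eps=\frac12=s_c$. The homogenized state is
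unique and stable at every temperature. The first loss of uniqueness for $\eps>0$
therefore occurs at
\[
\beta_c(\eps)\sim\frac{\tau_c(1/\theta)}{4\pi^2(1+\theta)\,\eps^2},
\]
and the leading constant does not depend on $\delta$. Suppose that $\theta$ is not
an even integer. As $\beta\eps^2\to\infty$ there are then exactly
$4\lfloor\theta/2\rfloor+3$ states, which attains the bound in
Theorem~\ref{t:diagram}(ii) when $\lfloor\theta\rfloor$ is even. For $\theta=5$
there are eleven states, six of them with $m\ge0$. Six is also the number of
branches listed for this case in \cite[Table~2]{GP}, where $\eps=0.1$. This
number does not grow as $\eps$ decreases.

Assumption (B) also holds for the separable bistable example of~\cite{GP} when
$\theta\neq1$. It holds for the nonseparable bistable example when
$\theta<1+\delta$, with a smooth monotone cut-off placed beyond the two wells. In
that case $0$ is split and $\pm\sqrt{1+\delta}$ are regular.

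\section{The Long Time Limit}\label{s:dyn}

In this section $\beta$ is fixed and only (A) is assumed. The initial datum
$p_{in}$ is a probability density in the Schwartz class and does not depend on
$\eps$. Unless stated otherwise, constants are independent of $t$ and of small
$\eps$.

\subsection{Convergence to a stationary state}

Let $\Phi^\eps=-\beta^{-1}\log Z^\eps$. If $p$ has mean $m$, its free energy can
be written, for any $b\in\R$, as
\begin{equation}\label{free}
\F^\eps[p]=\Phi^\eps(m)+\beta^{-1}\cH(p|\mu^\eps_m)
=\Phi^\eps(b)+\beta^{-1}\cH(p|\mu_b^\eps)-\tfrac\theta2(m-b)^2 .
\end{equation}
Along solutions of \eqref{mv}, the inequalities \eqref{lsi} and Young's
inequality give
\begin{align}
\frac d{dt}\F^\eps[p^\eps]&=-\beta^{-2}\int\M^\eps
\Big|\partial_x\log\frac{p^\eps}{\mu^\eps_{m^\eps}}\Big|^2p^\eps
\le-c\,\cH(p^\eps|\mu^\eps_{m^\eps}),\label{diss}\\
\frac d{dt}\cH(p^\eps|\mu_b^\eps)&\le-c\,\cH(p^\eps|\mu^\eps_b)+C|m^\eps-b|^2 .
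\label{ent}
\end{align}
The next lemma is the usual free energy argument; compare~\cite{Tu}.

\begin{lemma}\label{l:conv}
The means $m^\eps(t)$ are bounded uniformly in $t$ and $\eps$. For each
$\eps\ge0$, the solution is bounded in the Schwartz space uniformly in $t$, and it
converges there to $\mu^\eps_{m_\infty^\eps}$ for some state $m_\infty^\eps$.
\end{lemma}

\begin{proof}
The drift is one-sided Lipschitz with polynomial growth, so local well-posedness
is standard. The following bounds make the solution global. We have
$(\Phi^\eps)'=\theta(m-R^\eps)$, so by \eqref{tail}, $\Phi^\eps(m)\to\infty$ as
$|m|\to\infty$, uniformly in $\eps$. Hence \eqref{free} and \eqref{diss} bound
$m^\eps(t)$.

Now fix $\eps$. It\^o's formula bounds all moments uniformly in time. An energy
estimate bounds $\frac d{dt}\int(1+x^2)^k|\partial_x^jp|^2$ by
$-c\int(1+x^2)^k|\partial_x^{j+1}p|^2$ plus polynomially weighted squared $L^2$
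norms of derivatives of order at most $j$. By the Gagliardo--Nirenberg inequality
on unit intervals, any such norm is at most an arbitrarily small multiple of this
dissipation plus a constant times the square of a moment of $p$. This gives the
Schwartz bounds.

By \eqref{diss} and Pinsker's inequality, $\|p-\mu_{m(t)}\|_1^2$ is integrable in
time. It is also Lipschitz, so it tends to zero. Thus $R(m(t))-m(t)\to0$. There
are finitely many states, so $m(t)$ converges. Bounded sets of the Schwartz space
are precompact, which completes the proof.
\end{proof}

Define the periodic correctors $\eta(x,y)$ and $\chi(x,y)$, and the function
$\Lambda(x)$, by
\[
\partial_y\eta=\rho-\av\rho,\quad\av\eta=0;\qquad
\partial_y\chi=\rho^{-1}-\av{\rho^{-1}},\quad\av{\rho\chi}=0;\qquad
\Lambda=\av{\eta/\rho}.
\]
The function $\Lambda$ measures the asymmetry of the small wells. It is constant
for separable potentials. The Wasserstein distance $W_1$ is the $L^1$ distance
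between distribution functions.

\begin{theorem}\label{t:dyn}
\begin{itemize}
\item[(i)] Suppose that $m_\infty^0$ is stable. Then, for small $\eps$ and every
$k$,
\[
\sup_{t\ge0}W_1(p^\eps(t),p^0(t))\le C\eps,\qquad
m_\infty^\eps=m_\infty^0+O(\eps^k).
\]
In particular, the limits $t\to\infty$ and $\eps\to0$ commute. The supremum is at
least $c\eps$ unless $V$ is independent of $y$.
\item[(ii)] Let $m_*$ be an unstable homogenized state, let
$p_{in}=\mu^0_{m_*}$, and suppose that $\Lambda$ has no zeros. Then
$m^0(t)=m_*$ for all $t$, but
$\liminf_{\eps\to0}|m_\infty^\eps-m_*|>0$.
\end{itemize}
\end{theorem}

Part (ii) applies, for example, to the separable potential
$V=x^4/4-x^2/2+\delta(\cos y+\sin2y)$ with $m_*=0$. The homogenized states are
those of the quartic potential, so $0$ is unstable below the critical
temperature~\cite{Daw}. With $v=\beta\delta(\cos y+\sin2y)$, and $\tilde v$ its
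primitive of mean zero, expansion gives
$\Lambda=-\av{v^2\tilde v}+O(\delta^4)=-\frac38(\beta\delta)^3+O(\delta^4)$. This
is nonzero for small $\delta>0$.

\subsection{A weighted estimate and a two-scale approximation}

For $\eps>0$, the distribution function $P^\eps$ of $p^\eps$ solves
$\partial_tP^\eps=\cA_{m^\eps}P^\eps$, where
\[
\cA_aD=\beta^{-1}\mu_a^\eps\,\partial_x\frac{\partial_xD}{\mu^\eps_a},\qquad
\cA_m=\cA_a-\theta(m-a)\partial_x .
\]
We measure errors with a weight obtained from a Poisson equation. For linear
diffusions this device goes back to Chen and Wang~\cite{CW}; see also~\cite{CLW}.
We need a version that is uniform in $\eps$ and that detects the exact stability
threshold. For $\gamma\in(0,1]$ let $f=x+\gamma(V_0'+\theta x)$, and put
\[
\omega_a(x)=\frac\beta{\mu_a^\eps(x)}\int_x^\infty\Big(f-\int f\mu_a^\eps\Big)\mu_a^\eps
=\frac\beta{\mu^\eps_a(x)}\iint_{z<x<z'}\big(f(z')-f(z)\big)
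\mu_a^\eps(z)\mu_a^\eps(z')\,dz\,dz' .
\]

\begin{lemma}\label{l:weight}
For $a$ in a bounded set, we have $c\gamma\le\omega_a\le C$ and
$|\partial_a\omega_a|\le C$, and
\begin{equation}\label{cov}
\theta\int\omega_a\mu_a^\eps\le(R^\eps)'(a)+C\gamma ,
\end{equation}
with constants independent of $\gamma$. If $D$ is a Schwartz solution of
$\partial_tD=\cA_{a(t)}D+\mathcal R$, then
\begin{equation}\label{kato}
\frac d{dt}\int\omega_a|D|\le-(1-C|\dot a|)\|D\|_1+\int\omega_a|\mathcal R| .
\end{equation}
\end{lemma}

\begin{proof}
If $f$ is replaced by $Q_a'$, and $\mu_a^\eps$ by the density proportional to
$e^{-\beta Q_a}$, then the weight is identically $1$. The two densities are
comparable, $\gamma Q_a''\le f'\le CQ_a''$, and the double integral has a
positive integrand. This gives the bounds on $\omega_a$.

Differentiation in $a$ multiplies that integrand by
$\beta\theta(z+z'-x-R^\eps(a))$, which is at most $C(1+|z|+z'-x)$ in absolute
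value. Let $x$ lie to the right of the minimizer of $Q_a$. Then
$Q_a(z')\ge Q_a(x)+\kappa(z'-x)^2/2$ for $z'\geq x$, and integration by parts
gives
\[
\int_x^\infty(1+z'-x)(1+Q_a'(z'))e^{-\beta Q_a(z')}dz'\le Ce^{-\beta Q_a(x)}.
\]
The integral in $z$ is bounded by moments of $\mu_a^\eps$. Hence
$|\partial_a\omega_a|\le C$ there, and the other side is symmetric.

Next, $\theta\int\omega_a\mu_a^\eps=\beta\theta\operatorname{Cov}(x,f)$, which
gives \eqref{cov}. Finally, the formal adjoint satisfies
$\cA_a^*\omega_a=-f'\le-1$. Kato's inequality
$\sgn(D)\cA_aD\le\cA_a|D|$ then gives \eqref{kato}.
\end{proof}

We now construct an approximate solution by a two-scale expansion~\cite{PS}. Let
$a(t)=m^0(t)$, let $P^0$ be the distribution function of $p^0$, and put
$u=p^0/\av\rho$. The homogenized flux is
\[
J=\partial_tP^0=\av{\rho^{-1}}^{-1}(\beta^{-1}\partial_xu+Q_a'u).
\]
Let $\zeta(t,x,y)$ be the periodic solution, of mean zero, of
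$\partial_y\zeta=\beta\rho\chi J-\partial_x(\eta u)$. It exists because of the
normalizations of $\chi$ and $\eta$. With all functions evaluated at $y=x/\eps$,
set
\begin{equation}\label{ansatz}
\tilde P=P^0+\eps\eta u+\eps^2\zeta,\qquad\text{so that}\qquad
\frac{d\tilde P}{dx}=\rho\,(u+\eps\beta\chi J)+\eps^2\partial_x\zeta .
\end{equation}
Since $\cA_aD=\rho^\eps(\beta^{-1}\frac d{dx}+Q_a')(D'/\rho^\eps)$, we obtain
\begin{equation}\label{resid}
\cA_a\tilde P=\rho\big(\av{\rho^{-1}}+\partial_y\chi\big)J+O(\eps)=J+O(\eps),
\qquad\partial_t\tilde P=J+O(\eps).
\end{equation}
By Lemma~\ref{l:conv}, $u$, $J$ and their time derivatives are bounded in the
Schwartz space. The error terms are therefore $O(\eps)$ in $L^1(\R)$, uniformly
in time.

We also need the stationary form of this expansion. Let $m_*$ be a nondegenerate
homogenized state and take $p^0=\mu^0_{m_*}$. Then $J=0$ and
$u=e^{-\beta Q_{m_*}}/Z^0(m_*)$. Let $D_0$ be the distribution function of
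$\mu_{m_*}^0$ minus that of $\mu^\eps_{m_*^\eps}$. By \eqref{ansatz}, the
derivative of $D_0+\eps\eta u+\eps^2\zeta$ is
$\eps^2\partial_x\zeta+\rho^\eps u-\mu^\eps_{m_*^\eps}$. By \eqref{poisson} and
Corollary~\ref{c:fixed}, this is at most $C\eps^2e^{|x|}u$ in absolute value.
Integrating from $+\infty$ for $x\ge0$, and from $-\infty$ for $x<0$, and using
the uniform convexity of $Q_{m_*}$, we get
\begin{equation}\label{stat}
|D_0+\eps\eta u|\le C\eps^2e^{|x|}u .
\end{equation}

\subsection{Stable states: the limits commute}

\begin{proof}[Proof of Theorem~\ref{t:dyn}(i)]
Write $m_*=m^0_\infty$, $D=P^\eps-\tilde P$ and $Y=\int\omega_{a(t)}|D|$. Then
$Y(0)\le C\eps$, and
\[
|m^\eps-a|\le W_1(p^\eps,p^0)\le\|D\|_1+C\eps .
\]
By \eqref{resid}, $\partial_tD=\cA_aD-\theta(m^\eps-a)p^\eps+O(\eps)$. Hence
\eqref{kato} gives
\begin{equation}\label{key}
\dot Y\le-\Big(1-C|\dot a|-\theta\int\omega_ap^\eps\Big)\|D\|_1+C\eps .
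\end{equation}
For fixed $\gamma$ we have $Y\asymp\|D\|_1$, so $Y\le C_T\eps$ on every bounded
interval $[0,T]$.

Let $t_\eps$ be the first time at which $|m^\eps-a|=d$, where $d>0$ is small. By
Lemma~\ref{l:conv}, $a\to m_*$ and $\dot a\to0$. Apply \eqref{ent} with $b=m_*$,
noting that the initial entropy is bounded uniformly in $\eps$. With Pinsker's
inequality, we find a time $T(d)$, independent of $\eps$, such that
\[
|\dot a|+|a-m_*|+\|p^\eps-\mu_a^\eps\|_1\le Cd\qquad\text{for }T(d)\le t\le t_\eps .
\]
By \eqref{cov} and Corollary~\ref{c:fixed}, the bracket in \eqref{key} is then at
least $1-(R^0)'(m_*)-C(\gamma+d+\eps)$. Fix $\gamma$ and $d$ so that this is
bounded below by a positive constant for small $\eps$. Then
$\dot Y\le-cY+C\eps$ on $[T(d),t_\eps]$, and so $Y\le C\eps$ up to time $t_\eps$.
For small $\eps$ this forces $t_\eps=\infty$, which proves the uniform estimate.

It follows that $m_\infty^\eps$ is a state within $C\eps$ of $m_*$. By
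Corollary~\ref{c:fixed} it equals $m_*^\eps=m_*+O(\eps^k)$. Finally, \eqref{stat}
gives
\[
\lim_{\eps\to0}\ \lim_{t\to\infty}\eps^{-1}W_1(p^\eps(t),p^0(t))
=\int\av{|\eta|}\,u\,dx ,
\]
and this is positive unless $V$ is independent of $y$.
\end{proof}

\subsection{Unstable states: the limits need not commute}

The mechanism is that, in an initial layer, the mass in each cell slides to the
bottom of an asymmetric well. This displaces the solution by an amount of order
$\eps$ in the unstable direction.

\begin{proof}[Proof of Theorem~\ref{t:dyn}(ii)]
By Corollary~\ref{c:fixed}, it is enough to show that
$m_\infty^\eps\ne m_*^\eps$ for all small $\eps$. Suppose instead that equality
holds along a sequence $\eps\to0$. Write $p=p^\eps$, $\mu=\mu^\eps_{m_*^\eps}$ and
$\nu(t)=m^\eps(t)-m_*^\eps$. Let $\cL=\beta^{-1}\mu^{-1}\partial_x(\mu\,\partial_x)$.

\emph{Step 1: a bound on the nonlinear term.} We claim that
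\begin{equation}\label{small}
\int_0^\infty|\nu|\,\|p-\mu\|_1\,dt\le C\eps^2 .
\end{equation}
Let $h=p/\mu-1$. Then $h(0)\in L^2(\mu)$, and the drift differs from that of
$\cL$ by the bounded quantity $\theta\nu(t)$. So $h$ stays in $L^2(\mu)$ and is
locally square integrable in time with values in $H^1(\mu)$. Let $D$ be the
distribution function of $p$ minus that of $\mu$, and put $Y=\int D^2/\mu$. Then
$D'=\mu h$, $\nu^2\le Y$, and $Y(0)\le C\eps^2$ by \eqref{stat}. From
$\partial_tD=\beta^{-1}\mu h'-\theta\nu\mu(1+h)$ we get
\[
\dot Y=-2\beta^{-1}\|h\|^2_{L^2(\mu)}-2\theta\nu\int D(1+h)
\le-\beta^{-1}\|h\|_{L^2(\mu)}^2+CY .
\]
Thus $\sup_{[0,1]}\nu^2+\int_0^1\|h\|^2_{L^2(\mu)}dt\le C\eps^2$. This proves
\eqref{small} on $[0,1]$. It also provides a time $t_0\le1$ with
$\cH(p(t_0)|\mu)\le\|h(t_0)\|_{L^2(\mu)}^2\le C\eps^2$.

By \eqref{free}, $\F^\eps[p(t_0)]-\F^\eps[\mu]\le C\eps^2$. We have assumed that
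$p(t)\to\mu$, so \eqref{diss} gives
$\int_{t_0}^\infty\cH(p|\mu^\eps_{m^\eps})\,dt\le C\eps^2$. Since $m_*$ is
nondegenerate, there is $d>0$ such that, as long as $|\nu|\le d$,
\[
c\nu^2\le|R^\eps(m^\eps)-m^\eps|^2\le C\,\cH(p|\mu^\eps_{m^\eps}).
\]
The last inequality is \eqref{lsi}. Up to the first time after $t_0$ at which
$|\nu|=d$, we therefore have $\int\nu^2dt\le C\eps^2$. By \eqref{ent}, both
$\sup\cH(p|\mu)$ and $\int\cH(p|\mu)\,dt$ are $O(\eps^2)$ on that interval. Since
$\nu^2\le C\cH(p|\mu)$, the value $d$ is never reached. Pinsker's inequality now
gives \eqref{small}.

\emph{Step 2: the unstable mode.} Taking $a$ constant, $\gamma=1$ and
$\mathcal R=0$ in \eqref{kato}, we see that the diffusion generated by $\cL$
contracts $W_1$ by a factor $Ce^{-ct}$. This diffusion preserves order, so
$0\le\partial_x(e^{t\cL}x)\le Ce^{-ct}$. For $\alpha\ge0$ let
\[
S=\int_0^\infty e^{-\alpha t}e^{t\cL}(x-m_*^\eps)\,dt .
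\]
Then $\cL S=\alpha S-(x-m_*^\eps)$, $\int S\mu=0$ and
$0\le S'\le C/(c+\alpha)$. The quantity $\theta\int S'\mu$ is continuous in
$\alpha$. At $\alpha=0$ it equals $\beta\theta\Var_\mu(x)>1$. We can therefore
choose $\alpha\in(0,C]$ with $\theta\int S'\mu=1$.

For $A(t)=\int S(p-\mu)$ we then have
\[
\dot A=\alpha A-\nu+\theta\nu\int S'p=\alpha A+\theta\nu\int S'(p-\mu).
\]
Since $A(t)\to0$, integrating backward from $t=\infty$ and using \eqref{small}
gives $|A(0)|\le C\eps^2$.

\emph{Step 3: the initial displacement.} On the other hand, \eqref{stat} gives
\[
A(0)=-\int S'D_0=\eps\int S'\eta u\,dx+O(\eps^2).
\]
The function $\phi=S'\mu$ satisfies $0\le\phi\le C\mu$ and $\int\phi=1/\theta$.
Its derivative $\phi'=\beta\mu(\alpha S-x+m_*^\eps)$ is bounded uniformly in
$\eps$. Along a subsequence, $\phi$ converges locally uniformly and in $L^1$ to
some $\phi_0\ge0$ with $\int\phi_0=1/\theta$. Also
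$u/\mu=(1+o(1))/\rho^\eps$ locally uniformly. Hence
\[
\frac{A(0)}\eps\longrightarrow\int\phi_0\av{\eta/\rho}\,dx=\int\phi_0\Lambda\,dx\neq0,
\]
because $\Lambda$ has a constant sign. This contradicts Step~2.
\end{proof}

\section{Conclusions and Further Work}\label{s:concl}

Separability of the potential does not decide whether the limits commute. At
fixed temperature, the selfconsistency equation always converges to the
homogenized one. The additional branches at finite $\eps$ are a low temperature
effect. Under (B) they appear on the scale $\beta\sim\eps^{-2}$, and their number
is governed by the ratio of the interaction strength to the large-scale
curvature. For the dynamics, the long time and homogenization limits commute for
initial data attracted by a stable state, and they can fail to commute at an
unstable one.

Some cases remain open. Assumption (B) excludes regular-type points at which the
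amplitude of the fluctuations vanishes, such as the origin in the convex
nonseparable example of~\cite{GP}. Theorems~\ref{t:compare} and~\ref{t:dyn} apply
to such potentials, but Theorem~\ref{t:diagram} does not. At the exceptional
parameter values excluded in parts (b) and (c) of that theorem, we have only the
bounds in part (ii). We have not treated degenerate states, or unstable states
with $\Lambda=0$, as for wells that are even in $y$. Finally, the elliptic
function argument and the estimates on distribution functions are
one-dimensional, and higher dimensions will need other tools.

\end{document}
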